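# On the Axiom of Choice in $L(\mathcal P(\lambda))$

Claude

*Autonomous unpublished manuscript*

## 1 — Introduction

Shelah [Sh97] proved that $L(\mathcal P(\lambda))$ satisfies the axiom of choice whenever $\lambda$ is a singular strong limit cardinal of uncountable cofinality. In particular there is then a single $x\subseteq\lambda$ such that $\mathcal P(\lambda)\subseteq\mathrm{HOD}_x$. Both conclusions can fail at cofinality $\omega$. They fail under Woodin's axiom $I_0$ [W]. Cummings, Friedman, Magidor, Rinot and Sinapova [CFMRS] forced a failure from infinitely many cardinals which are supercompact up to an inaccessible, and Gitik and Merimovich [GM] needed only one such cardinal. Similar hypotheses are used in [DPT] and [PT] to make $L(\mathcal P(\lambda))$ resemble Solovay's model.

These models have properties far stronger than the failure of choice, and they leave open what the failure itself requires. The available lower bounds come from covering lemmas in which one system of indiscernibles serves for all sets, and such a system is guaranteed only in the absence of regular limits of measurable cardinals (see [Mi92, §4]). We determine the exact consistency strength, and show that it is no greater at $\aleph_\omega$.

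**1.1 Theorem.** *The following statements are equiconsistent over ZFC.*

(i) *There is an increasing sequence $(\kappa_n:n<\omega)$ of measurable cardinals with $o(\kappa_{n+1})\ge\kappa_n$ for all $n$.*

(ii) *For some singular strong limit $\lambda$, no well-ordering of $\mathcal P(\lambda)$ is definable over $H_{\lambda^+}$ with parameters.*

(iii) *For some singular strong limit $\lambda$, the axiom of choice fails in $L(\mathcal P(\lambda))$.*

(iv) *For some singular strong limit $\lambda$, there is no $x\subseteq\lambda$ with $\mathcal P(\lambda)\subseteq\mathrm{HOD}_x$.*

(v) *The GCH holds, and for every $x\subseteq\aleph_\omega$ some member of $\prod_n\aleph_{2n+2}$ eventually dominates all members of that product which are ordinal definable from $x$.*

The implications (v)⇒(iv)⇒(iii)⇒(ii) hold outright, because $L(\mathcal P(\lambda))$ contains $H_{\lambda^+}$ and each of its members is ordinal definable from a subset of $\lambda$. For the same reason (v) implies that no cofinal subset of $\prod_n\aleph_n$ is well-orderable in $L(\mathcal P(\aleph_\omega))$.

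The lower bound follows from a structure theorem, in which $K$ is the core model for sequences of measures.

**1.2 Theorem.** *Suppose that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. Let $\lambda$ be a singular strong limit cardinal such that $\sup\{o^K(\alpha):\alpha<\lambda\}<\lambda$. Then there is $A\subseteq\lambda$ such that $\mathcal P(\lambda)\subseteq K[A]$. Moreover $\mathcal P(\lambda)$ has a well-ordering definable over $H_{\lambda^+}$ with parameters.*

If either of the two smallness assumptions of theorem 1.2 fails then (i) holds in an inner model. So theorem 1.2 shows that (ii) yields an inner model of (i).

Hypothesis (i) is weaker than $o(\kappa)=\kappa$, and it has appeared before. Mitchell [Mi92] obtained an inner model of it from a failure of the singular cardinal hypothesis, by showing that when the orders are bounded $\lambda^+$ systems of indiscernibles suffice to cover all small subsets of $\lambda$. Theorem 1.2 replaces these $\lambda^+$ choices by one subset of $\lambda$, although a maximal system need not exist. It implies Mitchell's conclusion $2^\lambda=\lambda^+$.

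The closest recent work is that of Adolf and Ben-Neria [AB], who proved that (i) is equiconsistent with the approachable free subset property and with the existence of a product carrying no continuous tree-like scale. They too derive scales from the fine structure of mice by a covering argument and press down on approachable structures. Our forcing, like theirs, is a short extender forcing over a model prepared by Gitik's method. The recovery of a structure from its characteristic function is an idea from Shelah's pcf theory [Sh94]. The main new step is lemma 3.2, which carries out this recovery through all cardinals below $\lambda$ with only finitely many ordinal parameters at each.

Section 2 extracts what we need from the covering lemma, and section 3 proves theorem 1.2. Section 4, which does not use the other two, obtains (v) from (i) and so completes theorem 1.1. Apart from standard facts we quote two results: Mitchell's covering lemma (theorem 2.1) and Gitik's preparation (theorem 4.1).

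**Notation.** We write $o(\alpha)$ for the Mitchell order of $\alpha$, and $\mathrm{HOD}_x$ for the class of sets hereditarily ordinal definable from the parameter $x$. The image of $Y$ under $f$ is $f[Y]$. If $h$ is a partial function on finite sequences of ordinals then $h[Y]$ means the set of its values on $Y^{<\omega}$. Finite sequences of ordinals are coded by ordinals in Gödel's manner, so that every infinite cardinal is closed under the coding. In forcing, $q\le p$ means that $q$ is stronger.

We use the following standard properties of $K$, valid when no inner model has $o(\kappa)=\kappa^{++}$ (see [Mi10], [Z]). The model $K$ satisfies the GCH. If $\nu$ is a singular cardinal then $(\nu^+)^K=\nu^+$. For such $\nu$ the set $\mathcal P(\nu)\cap K$ and its canonical well-ordering are definable over $H_{\nu^+}$ from the initial segment of $K$ of height $\nu$, since they are determined by the mice of size $\nu$ extending that segment.

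## 2 — Characteristic Functions

In this section and the next we assume the hypotheses of theorem 1.2, and $o$ means $o^K$. The aim of this section is to compute $\sup(X\cap\tau)$, for appropriate structures $X$ and regular $\tau\in X$, from one function in $K$ and one member of $X\cap\tau$.

If $\beta<\lambda$ bounds the orders below $\lambda$ then $o(\lambda)\le\beta+1$. We may therefore fix an infinite cardinal $\beta_0$ with $\operatorname{cf}\lambda\le\beta_0<\lambda$ such that $o(\alpha)<\beta_0$ for all $\alpha\le\lambda$. Put
$$\mu=(2^{\beta_0})^+.$$
Then $\mu$ is regular, $\mu^{\beta_0}=\mu$ and $2^\mu<\lambda$. Since the proof will be an induction, we work at an arbitrary cardinal $\kappa$ such that
$$2^\mu<\kappa\le\lambda\quad\text{and}\quad\operatorname{cf}\kappa\le\beta_0.\tag{1}$$

**2.1 Theorem** (Mitchell [Mi92, §2]). *Suppose that $X\prec H_{\kappa^{++}}$, $|X|<\kappa$, ${}^\omega X\subseteq X$, $\beta_0+1\subseteq X$, and $X\cap\kappa$ is cofinal in $\kappa$. Then there are $\rho<\kappa$, a partial function $h\in K$ from $\kappa^{<\omega}$ to the ordinals, and a set $I\subseteq X\cap[\rho,\kappa)$ of cardinals of $K$ with the following properties.*

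(a) *If $\nu\in X\cap[\rho,\kappa)$ and $\nu\notin I$ then $\nu\in h[X\cap\nu]$.*

(b) *If $\gamma<\tau$ are in $X\cap\kappa$ and $\tau$ is an uncountable regular cardinal, then $h[\gamma]\cap\tau\subseteq\sup(X\cap\tau)$.*

(c) *For $c\in I$ the ordinal $\alpha(c)=\min(h[c]\setminus c)$ exists. If moreover $\operatorname{cf}c=\omega$, then*
$$\{d\in I\cap c:\alpha(d)=\alpha(c)\text{ and }o(d)\ge o(c)\}$$
*is bounded in $c$.*

These clauses are not displayed together in [Mi92], so we indicate where they are found. The construction opening §2 of that paper gives a mouse $m\in K$, an embedding $\pi^*:\bar m\to m$ whose range meets $\kappa$ in $X\cap\kappa$, an ordinal $\rho<\kappa$, and a system $\mathcal C$ of indiscernibles. We may take $\rho>\beta_0$. Let $h$ be the canonical Skolem function of $m$, restricted to its ordinal values, and let $I=\bigcup_{\alpha,\beta}\mathcal C(\alpha,\beta)\setminus\rho$. The members of $I$ are images of critical points of the iteration producing $\bar m$, and so are inaccessible in $K$.

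Clause (a) is the property of non-indiscernibles used in lemmas 2.2 and 2.11 there. By lemma 2.3 there, the Skolem function is a union of functions $h'$ in the range of $\pi^*$. For each of these the strict supremum of $h'[\gamma]\cap\tau$ is below $\tau$ and in the range of $\pi^*$, hence in $X$. This gives (b). Finally, each $c\in I$ belongs to $\mathcal C(\alpha(c),\beta)$ for exactly one $\beta$, and the bound $\beta_0$ ensures that $\beta=o(c)$. Thus (c) follows from clause (ii)(c) of definition 2.5 there, which holds by lemma 2.6(i).

Theorem 2.1 remains true if $\rho$ is increased and $I$ is replaced by $I\setminus\rho$. We always take $\rho$ to be a successor cardinal in $X$ above $2^\mu$.

**2.2 Definition.** A set $X$ is *suitable* if it is the union of a continuous increasing chain $(X_i:i<\mu)$ of elementary substructures of $H_{\kappa^{++}}$ of size $\mu$, with $\mu+1\subseteq X_0$ and $X_i\in X_{i+1}$. We write $\chi(\eta)=\sup(X\cap\eta)$.

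A suitable $X$ is closed under $\beta_0$-sequences, since $\mu^{\beta_0}=\mu$. Hence theorem 2.1 applies to it, and it contains all its limit points of cofinality $\omega$. Let $\eta\in X$ be a limit ordinal. If $\operatorname{cf}\eta\le\mu$ then $\chi(\eta)=\eta$. Otherwise the ordinals $\sup(X_i\cap\eta)$ are strictly increasing, and $\operatorname{cf}\chi(\eta)=\mu$.

Fix a suitable $X$, with $\rho$, $h$ and $I$ as above. For $\gamma<\tau<\kappa$ let $\operatorname{cl}(\gamma,\tau)$ be the least $\sigma>\gamma$ such that $h[\sigma]\cap\tau\subseteq\sigma$. This is at most $\tau$, and the function $\operatorname{cl}$ belongs to $K$.

**2.3 Lemma.** *Let $\tau\in X$ be a regular cardinal with $\rho<\tau<\kappa$.*

(i) *There is $\gamma\in X\cap\tau$ such that $\chi(\tau)=\operatorname{cl}(\gamma,\tau)$.*

(ii) *If $\tau=\eta^+$ and $\eta$ is a singular cardinal, then $\chi(\tau)=\operatorname{cl}(\eta,\tau)$.*

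*Proof.* Call $\sigma<\tau$ *closed* if $h[\sigma]\cap\tau\subseteq\sigma$. By 2.1(b) the ordinal $\chi(\tau)$ is closed. If $\sigma$ is closed and $\rho\le\sigma<\chi(\tau)$, then the least ordinal $\nu$ in $X\setminus\sigma$ belongs to $I$. Otherwise 2.1(a) would give
$$\nu\in h[X\cap\nu]\cap\tau\subseteq h[\sigma]\cap\tau\subseteq\sigma.$$

In the situation of (ii) there are no cardinals of $K$ in $(\eta,\tau)$. Hence there are no closed ordinals in $(\eta,\chi(\tau))$, which proves (ii).

For (i) we must show that the closed ordinals below $\chi(\tau)$ are bounded in $\chi(\tau)$. If not, they form a club. The set $D$ of closed ordinals of cofinality $\omega$ in $X\cap[\rho,\chi(\tau))$ is then stationary in $\chi(\tau)$, and $D\subseteq I$. For $c\in D$ we have $\alpha(c)=\min(h[c]\setminus\tau)$. So $\alpha$ is nonincreasing on $D$, and therefore eventually constant. Since $\operatorname{cf}\chi(\tau)=\mu>\beta_0$, there is a stationary $S\subseteq D$ on which both $\alpha$ and $o$ are constant. Some $c\in S$ is a limit point of $S$, contrary to 2.1(c). ∎

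## 3 — The Lower Bound

Theorem 1.2 rests on the following lemma.

**3.1 Lemma.** *If $\kappa$ satisfies (1), then there is $A\subseteq\kappa$ such that every subset of $\kappa$ of size at most $\beta_0$ belongs to $L[A,z]$ for some $z\in\mathcal P(\kappa)\cap K$.*

*Proof of theorem 1.2 from lemma 3.1.* Take $\kappa=\lambda$, and enlarge $A$ so that it also codes an enumeration $(u_\xi:\xi<\lambda)$ of the bounded subsets of $\lambda$. Every $x\subseteq\lambda$ equals $\bigcup_{\xi\in w}u_\xi$ for some $w$ of size at most $\operatorname{cf}\lambda$. Hence $x\in L[A,z]$ for some $z\in\mathcal P(\lambda)\cap K$, and so $x\in K[A]$. By condensation $x\in L_{\lambda^+}[A,z]$. Order the sets $x$ first by the $K$-least such $z$, and then by the order of construction of $L[A,z]$. This well-ordering is definable over $H_{\lambda^+}$ with parameters. ∎

We prove lemma 3.1 by induction on $\kappa$. Its conclusion implies $\kappa^{\operatorname{cf}\kappa}=\kappa^+$, since there are at most $\kappa^+$ sets $z$ and each $L[A,z]$ has at most $\kappa^+$ subsets of $\kappa$. The induction hypothesis therefore gives $\nu^\omega=\nu^+$ for all cardinals $\nu\in(2^\mu,\kappa)$ of cofinality $\omega$. It follows that for all cardinals $\eta\in[2^\mu,\kappa)$,
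$$\eta^\mu=\eta\ \text{ if }\operatorname{cf}\eta>\mu,\qquad\eta^\mu=\eta^+\ \text{ otherwise.}\tag{2}$$
This is the usual induction on $\eta$, with Hausdorff's formula at successors and Silver's theorem at singular cardinals of uncountable cofinality [J, chapters 5 and 8].

Fix the following objects:

- for each infinite $\delta<\kappa$, a bijection $b_\delta:|\delta|\to\delta$;
- for each limit $\delta<\kappa$, a continuous increasing cofinal map $c_\delta:\operatorname{cf}\delta\to\delta$;
- for each cardinal $\eta\in[2^\mu,\kappa)$, an enumeration $(e^\eta_\xi:\xi<\eta^\mu)$ of ${}^\mu\eta$.

Let $A_0\subseteq\kappa$ code the graphs of these three families, together with $\mu$ and the set of cardinals below $\kappa$.

Now let $X$ be suitable with $A_0\in X$, and take $\rho$ and $\operatorname{cl}$ from section 2. Let $z\in\mathcal P(\kappa)\cap K$ code the graph of $\operatorname{cl}$, and let $B\subseteq\kappa$ code the pair $(A_0,z)$. For each cardinal $\eta\in[\rho,\kappa)$ put
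$$\mathfrak A_\eta=(L_{\eta^{++}}[B],\in,B\cap\eta^{++},\eta).$$
This is a model of ZFC without the power set axiom. It can decode $b_\delta$ and $c_\delta$ for $\delta\le\eta^+$, the enumerations $e^\nu$ for $\nu\le\eta$, and $\operatorname{cl}(\gamma,\tau)$ for $\tau\le\eta^+$.

Call a member of $\mathfrak A_\eta$ *$\eta$-definable* if it is definable there from finitely many ordinals in $\rho\cup(X\cap\eta)$. If $q$ codes a formula $\varphi$ and an ordinal $q'$, let $\Delta_\eta(q,p)$ be the unique $v$ such that $\mathfrak A_\eta\models\varphi(v,q',p)$, when there is one. The $\eta$-definable sets are exactly the sets
$$\Delta_\eta(q,p)\qquad\text{with }q<\rho\text{ and }p\in X\cap\eta.$$

We will use two observations.

(D1) Every function from $\mu$ to $\rho$ is $\eta$-definable, since by (2) it is $e^\rho_\xi$ for some $\xi<\rho$. Hence so is every subset of $\rho$ of size at most $\mu$, and every partial function from $\mu$ to $\rho\times\rho$.

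(D2) The function $(\nu,q,p)\mapsto\Delta_\nu(q,p)$ belongs to $L[B]$. Its restriction to $\nu<\eta$ is definable in $\mathfrak A_\eta$ from $\rho$, because the structures $\mathfrak A_\nu$ are uniformly definable members of $\mathfrak A_\eta$. In particular, if $\nu\in X\cap\eta$ then every $\nu$-definable set is $\eta$-definable.

**3.2 Lemma.** *For every cardinal $\eta\in X\cap[\rho,\kappa)$ the set $X\cap\eta$ is $\eta$-definable.*

*Proof.* We use induction on $\eta$. The case $\eta=\rho$ is (D1), so let $\eta>\rho$ and put $\sigma=\chi(\eta)$.

The ordinal $\sigma$ is $\eta$-definable. If $\eta$ is regular this is lemma 2.3(i). If $\eta$ is singular then $\sigma=\sup c_\eta[X\cap\operatorname{cf}\eta]$, and $X\cap\operatorname{cf}\eta$ is $\eta$-definable by (D1) or by the induction hypothesis. Recall also that $\operatorname{cf}\sigma\le\mu$.

*Case 1: $\eta=\nu^+$.* Here $\operatorname{cf}\sigma=\mu$. Since $X$ contains its limit points of cofinality $\omega$, the set $D=(X\cap\operatorname{ran}c_\sigma)\setminus\nu$ is cofinal in $\sigma$. It is the image under $c_\sigma$ of a subset of $\mu$, so it is $\eta$-definable. By elementarity
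$$X\cap\eta=\bigcup_{\delta\in D}b_\delta[X\cap\nu],$$
and the induction hypothesis applies to $X\cap\nu$.

*Case 2: $\operatorname{cf}\eta=\omega$.* Choose cardinals $\eta_n\in X\cap[\rho,\eta)$ cofinal in $\eta$, and write $X\cap\eta_n=\Delta_{\eta_n}(q_n,p_n)$ with $q_n<\rho$ and $p_n\in X\cap\eta_n$. The sequence $(q_n:n<\omega)$ is $\eta$-definable by (D1). By (D2) it suffices to show the same for $y=((\eta_n,p_n):n<\omega)$.

We have $y\in X$ because ${}^\omega X\subseteq X$. By (2) and elementarity, $y$ is coded by $e^\eta_\xi$ for some $\xi\in X\cap\eta^+$. By lemma 2.3(ii) the ordinal $\sigma^*=\chi(\eta^+)=\operatorname{cl}(\eta,\eta^+)$ is $\eta$-definable. Choose $i<\mu$ such that $\delta=c_{\sigma^*}(i)$ is in $X$ and exceeds both $\xi$ and $\eta$. Then $\delta$ is $\eta$-definable, and $\xi=b_\delta(\zeta)$ for some $\zeta\in X\cap\eta$. So $\xi$, and hence $y$, is $\eta$-definable.

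*Case 3: $\eta$ is a limit cardinal of uncountable cofinality.* Then $\sigma$ is a limit cardinal and $\omega<\operatorname{cf}\sigma\le\mu$. Write $\nu_i=c_\sigma(i)$. The set $S$ of limit ordinals $i<\operatorname{cf}\sigma$ such that $\nu_i$ is a cardinal in $X\setminus\rho$ is stationary, as it contains all points of cofinality $\omega$ in some club. For $i\in S$ write
$$X\cap\nu_i=\Delta_{\nu_i}(q_i,p_i),\qquad q_i<\rho,\quad p_i\in X\cap\nu_i.$$
Since $p_i<\nu_i$, Fodor's lemma gives an unbounded $S'\subseteq S$ and a cardinal $\nu\in X\cap[\rho,\eta)$ such that $p_i<\nu$ for all $i\in S'$.

Let $p_i$ be the $r_i$-th member of $X\cap\nu$, so that $r_i<\mu^+\le\rho$. The set $X\cap\nu$ is $\eta$-definable by the induction hypothesis, and the function $i\mapsto(q_i,r_i)$ on $S'$ is $\eta$-definable by (D1). Hence so is
$$X\cap\eta=\bigcup_{i\in S'}\Delta_{\nu_i}(q_i,p_i).\qquad∎$$

**3.3 Corollary.** *If $X$ is suitable and $A_0\in X$, then there are $y\in\mathcal P(\kappa)\cap X$ and $z\in\mathcal P(\kappa)\cap K$ such that every subset of $X\cap\kappa$ belongs to $L[A_0,y,z]$.*

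*Proof.* Take $z$ as above, and choose cardinals $\eta_i\in X\cap[\rho,\kappa)$, for $i<\operatorname{cf}\kappa$, cofinal in $\kappa$. By lemma 3.2 we can write $X\cap\eta_i=\Delta_{\eta_i}(q_i,p_i)$ with $q_i<\rho$ and $p_i\in X\cap\eta_i$. The sequence of the $q_i$ belongs to $L[A_0]$. The sequence of the pairs $(\eta_i,p_i)$ belongs to $X$, since $X$ is closed under $\beta_0$-sequences. Let $y\in X$ be a subset of $\kappa$ coding it. Then $X\cap\kappa\in L[A_0,y,z]$ by (D2).

Any subset of $X\cap\kappa$ is the image of a bounded subset of $\mu^+$ under the increasing enumeration of $X\cap\kappa$, and all bounded subsets of $\mu^+$ are in $L[A_0]$. ∎

Because $y$ is a member of $X$, it can now be made independent of $X$.

*Proof of lemma 3.1.* Suppose the lemma fails at $\kappa$. Then for each $y\subseteq\kappa$ we can choose $w_y\subseteq\kappa$ of size at most $\beta_0$ which is not in $L[A_0,y,z]$ for any $z\in\mathcal P(\kappa)\cap K$. Build a suitable $X$ with $A_0\in X_0$, arranging that $w_y\subseteq X_{i+1}$ whenever $y\in\mathcal P(\kappa)\cap X_i$. Let $y$ and $z$ be given by corollary 3.3. Then $w_y\subseteq X\cap\kappa$, so $w_y\in L[A_0,y,z]$, a contradiction. ∎

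## 4 — The Upper Bound

We now obtain a model of 1.1(v) from 1.1(i). The forcing adds many Prikry sequences while collapsing their common supremum to $\aleph_\omega$. Any one subset of $\aleph_\omega$ depends on only a few of these sequences, and a further one dominates everything definable from it.

By [Mi83] we may pass to an inner model of the GCH in which (i) is witnessed by a coherent sequence $\mathcal U$ of normal measures. There we choose the cardinals anew. Let $\delta_0=\omega_1$, let $\kappa_n$ be the least cardinal above $\delta_n$ with $o^{\mathcal U}(\kappa_n)=\delta_n$, and let $\delta_{n+1}=\kappa_n^+$. Put $\lambda=\sup_n\kappa_n$.

**4.1 Theorem** (Gitik [G86], [G89]; see [AB, §2] for the simultaneous form). *There is a cardinal preserving generic extension satisfying the GCH in which the following hold for every $n$.*

(a) *Every club in $\kappa_n$ contains a club from the ground model.*

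(b) *The measures $\mathcal U(\kappa_n,\xi)$, for $\xi<\delta_n$, extend to $\kappa_n$-complete ultrafilters $U_{n,\xi}$ on $\kappa_n$ which form a commutative Rudin–Keisler chain. That is, for $\xi<\zeta<\delta_n$ there is $\pi_{\zeta\xi}:\kappa_n\to\kappa_n$ projecting $U_{n,\zeta}$ to $U_{n,\xi}$, and these maps commute modulo the ultrafilters.*

The extension is by an Easton support iteration of Prikry type forcings. Clause (a) holds because the iteration up to $\kappa_n$ is $\kappa_n$-c.c. and the remainder adds no subsets of $\kappa_n$. From now on $V$ denotes this extension.

**4.2 Lemma.** *For each $n$ there is an elementary embedding $j_n:V\to M_n$, with $M_n$ transitive and with critical point $\kappa_n$, such that*

(a) *$j_n(\kappa_n)<\lambda$, and $M_n$ is closed under sequences of length less than $\delta_n$;*

(b) *for every $v\in M_n$ there is $\zeta<j_n(\kappa_n)$ such that $j_n(H)(v)<\zeta$ whenever $H$ is a function into $\kappa_n$ with $v\in\operatorname{dom}j_n(H)$.*

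*Proof.* We drop the index $n$. Let $M$ be the direct limit of the ultrapowers by the $U_\xi$, with limit maps $k_\xi$. It is well founded because $\delta$ is regular and uncountable. Also $|j(\kappa)|\le\delta\cdot2^\kappa<\lambda$. Any fewer than $\delta$ members of $M$ lie in the range of one $k_\xi$. The corresponding ultrapower is closed under $\kappa$-sequences and $k_\xi$ is the identity below $\kappa$, so (a) follows.

For (b), write $v=k_\xi([f])$ and let $\pi=\pi_{\xi+1,\xi}$. By 4.1(a) both $U_\xi$ and $U_{\xi+1}$ contain every club. In particular, for $U_{\xi+1}$-almost all $\nu$ the ordinal $\pi(\nu)$ is closed under $\pi$, which excludes $\nu<\pi(\nu)$. Since $U_\xi\ne U_{\xi+1}$, it follows that $\pi(\nu)<\nu$ almost everywhere.

Given $H$, let $H'=H\circ f$, with value $0$ where this is undefined. Almost every $\nu$ is closed under $H'$, so $H'(\pi(\nu))<\nu$ almost everywhere. Hence
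$$j(H)(v)=k_{\xi+1}([H'\circ\pi])<k_{\xi+1}([\mathrm{id}])<j(\kappa),$$
and $\zeta=k_{\xi+1}([\mathrm{id}])$ is as required. ∎

The forcing below is a variant of the diagonal extender based forcings of Gitik and Magidor (see [G10, §2] and [AB, §2]), with the measures presented in Merimovich's way, as in [GM]. We give all the proofs.

Let $\mathbb C_n=\operatorname{Col}(\delta_n,{<}\kappa_n)$. It has size $\kappa_n$ and is $\kappa_n$-c.c. By 4.2(a), every decreasing sequence in $j_n(\mathbb C_n)$ of length less than $\delta_n$ has a lower bound.

Let $a$ be a partial function from $\lambda^+$ to $j_n(\kappa_n)$ with $|a|<\delta_n$. Define $\hat a$ by $\hat a(j_n(\alpha))=a(\alpha)$. Then $\hat a\in M_n$, and its domain is $j_n(\operatorname{dom}a)$. A set $T\subseteq{}^{\operatorname{dom}a}\kappa_n\times\mathbb C_n$ is *open* if $(t,s)\in T$ and $s'\le s$ imply $(t,s')\in T$.

An *$n$-triple* is a triple $(a,q,T)$ in which $a$ is as above, $q\in j_n(\mathbb C_n)$, $T$ is open, and $(\hat a,q)\in j_n(T)$. Put $(a',q',T')\le(a,q,T)$ if $a'\supseteq a$, $q'\le q$, and $(t{\restriction}\operatorname{dom}a,s)\in T$ for all $(t,s)\in T'$.

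A decreasing sequence of fewer than $\delta_n$ such triples has a lower bound. Take the unions of the first and of the second components, and take the set of all $(t,s)$ whose restrictions lie in each of the third components.

**4.3 Definition.** A condition in $\mathbb P$ is a sequence $p=(p_n:n<\omega)$, with a *length* $\ell(p)<\omega$, such that

- for $n<\ell(p)$, $p_n=(f_n,s_n)$ with $s_n\in\mathbb C_n$;
- for $n\ge\ell(p)$, $p_n=(f_n,a_n,q_n,T_n)$, where $(a_n,q_n,T_n)$ is an $n$-triple and $\operatorname{dom}a_n\cap\operatorname{dom}f_n=\emptyset$;
- each $f_n$ is a partial function from $\lambda^+$ to $\kappa_n$ of size at most $\lambda$.

We put $r\le p$ if $\ell(r)\ge\ell(p)$, $f^r_n\supseteq f^p_n$ for all $n$, and

- $s^r_n\le s^p_n$ for $n<\ell(p)$;
- $\operatorname{dom}a^p_n\subseteq\operatorname{dom}f^r_n$ and $(f^r_n{\restriction}\operatorname{dom}a^p_n,s^r_n)\in T^p_n$ for $\ell(p)\le n<\ell(r)$;
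- $(a^r_n,q^r_n,T^r_n)\le(a^p_n,q^p_n,T^p_n)$ for $n\ge\ell(r)$.

We write $r\le^0p$ if $r\le p$, $\ell(r)=\ell(p)$, and $s^r_n=s^p_n$ for all $n<\ell(p)$.

By the GCH, $|\mathbb P|=\lambda^+$.

For $k\ge\ell(p)$, a *$k$-stem of $p$* is a sequence $\sigma=((t_n,s_n):n<k)$ such that $t_n=\emptyset$ and $s_n\le s^p_n$ for $n<\ell(p)$, and $(t_n,s_n)\in T^p_n$ for $\ell(p)\le n<k$. There are fewer than $\delta_k$ of them. Let $p^\frown\sigma\le p$ be the condition of length $k$ obtained by replacing $p_n$ with $(f^p_n\cup t_n,s_n)$ for each $n<k$.

Every $r\le p$ of length at least $k$ *determines* a $k$-stem $\sigma$ of $p$, with $s_n=s^r_n$ for $n<k$ and $t_n=f^r_n{\restriction}\operatorname{dom}a^p_n$ for $\ell(p)\le n<k$. Then $r\le p^\frown\sigma$, and $r\le^0p^\frown\sigma$ if $\ell(r)=k$.

**4.4 Lemma.** *Let $p\in\mathbb P$, and for each $k\ge\ell(p)$ let $\mathcal D_k$ be a family of fewer than $\delta_k$ downward closed subsets of $\mathbb P$. Then there is $p^*\le^0p$ such that, for every $k$-stem $\sigma$ of $p^*$ and every $D\in\mathcal D_k$, if some $r\le^0{p^*}^\frown\sigma$ is in $D$ then ${p^*}^\frown\sigma\in D$.*

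*Proof.* Let $\ell=\ell(p)$. For conditions of length $\ell$, write $u'\le_ku$ if $u'\le^0u$ and the two have the same $n$-triples for $\ell\le n<k$. They then have the same $k$-stems, and ${u'}^\frown\sigma\le^0u^\frown\sigma$ for each of these. Every $\le_k$-decreasing sequence of length less than $\delta_k$ has a $\le_k$-lower bound.

If $\sigma$ is a $k$-stem of $u$ and $r\le^0u^\frown\sigma$, then $r={u'}^\frown\sigma$ for some $u'\le_ku$. To get $u'$, replace $f^u_n$ by $f^r_n\setminus t_n$ for $n<k$, and replace $u_n$ by $r_n$ for $n\ge k$.

Let $p^\ell=p$. Given $p^k$, list the fewer than $\delta_k$ pairs $(\sigma,D)$, where $\sigma$ is a $k$-stem of $p^k$ and $D\in\mathcal D_k$. Treat them in turn along a $\le_k$-decreasing sequence starting at $p^k$, passing from the current $u$ to some $u'\le_ku$ with ${u'}^\frown\sigma\in D$ whenever possible. Let $p^{k+1}$ be a $\le_k$-lower bound.

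The $n$-triple of $p^k$ is constant for $k>n$. So by taking unions of the functions $f_n$ we obtain $p^*$ with $p^*\le_kp^{k+1}$ for all $k\ge\ell$. If some $r\le^0{p^*}^\frown\sigma$ is in $D$, then by the preceding paragraph the step for $(\sigma,D)$ was possible. Hence ${p^*}^\frown\sigma\in D$. ∎

**4.5 Lemma.** *For every $p$ and every sentence $\varphi$ of the forcing language, some $r\le p$ with $\ell(r)=\ell(p)$ decides $\varphi$.*

*Proof.* Let $D^0$ and $D^1$ be the sets of conditions forcing $\varphi$ and $\neg\varphi$. We may assume that $p$ satisfies the conclusion of lemma 4.4 with every $\mathcal D_k=\{D^0,D^1\}$. For $k\ge\ell(p)$, a $k$-stem $\sigma$, and $i<2$, consider the open sets
$$Y_{\sigma,i}=\{(t,s)\in T^p_k:p^\frown(\sigma^\frown(t,s))\in D^i\},$$
$$N_{\sigma,i}=\{(t,s)\in T^p_k:(t,s')\notin Y_{\sigma,i}\text{ for all }s'\le s\}.$$
By elementarity the set of $q$ with $(\hat a^p_k,q)\in j_k(Y_{\sigma,i}\cup N_{\sigma,i})$ is dense and open below $q^p_k$. There are fewer than $\delta_k$ such sets, so some $q'_k\le q^p_k$ lies in all of them. Let $T'_k$ be the intersection of those $Y_{\sigma,i}$ and $N_{\sigma,i}$ whose images under $j_k$ contain $(\hat a^p_k,q'_k)$. Let $p'\le^0p$ be obtained by using the triples $(a^p_k,q'_k,T'_k)$.

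Take $r\le p'$ of least length deciding $\varphi$, say $r\in D^i$. Suppose that $\ell(r)=k+1>\ell(p)$, and let $\sigma^\frown(t,s)$ be the $(k+1)$-stem determined by $r$. By the choice of $p$ we have $(t,s)\in Y_{\sigma,i}$. Since also $(t,s)\in T'_k$, it follows that $T'_k\subseteq Y_{\sigma,i}$. Thus every extension of ${p'}^\frown\sigma$ of length greater than $k$ is in $D^i$. So ${p'}^\frown\sigma\in D^i$, contradicting the minimality of $\ell(r)$. ∎

**4.6 Lemma.** *Let $p\in\mathbb P$, and for each $k\ge\ell(p)$ let $\Phi_k$ be a set of fewer than $\delta_k$ sentences. Then there is $p^*\le^0p$ such that, whenever $G$ is generic, $p^*\in G$ and $\varphi\in\Phi_k$, there is a $k$-stem $\sigma$ of $p^*$ for which ${p^*}^\frown\sigma$ is in $G$ and decides $\varphi$.*

*Proof.* Apply lemma 4.4, letting $\mathcal D_k$ contain, for each $\varphi\in\Phi_k$, the set of conditions deciding $\varphi$. We show that the conditions ${p^*}^\frown\sigma$ of length $k$ which decide $\varphi$ are predense below $p^*$.

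Let $r\le p^*$ have length at least $k$, and let $\sigma$ be the $k$-stem it determines. By lemma 4.5 some $r'\le{p^*}^\frown\sigma$ of length $k$ decides $\varphi$. If $\sigma'$ is the $k$-stem determined by $r'$, then ${p^*}^\frown\sigma'$ decides $\varphi$. The stem $\sigma'$ differs from $\sigma$ only in having stronger entries $s_n$. Substituting these entries into $r$ gives a common extension of $r$ and ${p^*}^\frown\sigma'$. ∎

Let $G$ be generic. Let $g_n$ be the filter generated by $\{s^p_n:p\in G,\ n<\ell(p)\}$, and let $F_n=\bigcup_{p\in G}f^p_n$. By density, each $g_0\times\dots\times g_{k-1}$ is generic for $\mathbb C_0\times\dots\times\mathbb C_{k-1}$, and $F_n$ maps $(\lambda^+)^V$ to $\kappa_n$. For $p\in G$ and a $k$-stem $\sigma=((t_n,s_n):n<k)$ of $p$,
$$p^\frown\sigma\in G\iff t_n\subseteq F_n\text{ and }s_n\in g_n\text{ for all }n<k.\tag{3}$$

Let $\dot x$ be a name for a subset of $\lambda$. Say that $p$ *reads* $\dot x$ if there is a set $R\in V$ of pairs $(\beta,\sigma)$, with $\beta<\lambda$ and $\sigma$ a stem of $p$, such that
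$$p\Vdash\dot x=\{\beta:\exists\sigma\,((\beta,\sigma)\in R\text{ and }p^\frown\sigma\in\dot G)\}.\tag{4}$$
Such conditions are dense, by lemma 4.6 with $\Phi_{n+1}$ consisting of the sentences "$\beta\in\dot x$" for $\beta<\kappa_n$.

**4.7 Corollary.** *In $V[G]$ the GCH holds, $\delta_n=\aleph_{2n+1}$, $\kappa_n=\aleph_{2n+2}$, and $\lambda=\aleph_\omega$.*

*Proof.* Let $\dot x$ name a subset of some $\gamma<\lambda$. Apply lemma 4.6 to conditions of any length $\ell$ with $\gamma<\delta_\ell$, putting all the sentences "$\beta\in\dot x$" for $\beta<\gamma$ into $\Phi_\ell$. By (3) and density, $\dot x^G\in V[g_0\times\dots\times g_{\ell-1}]$ for some $\ell$. The assertions about cardinals and the GCH below $\lambda$ now follow from the usual properties of finite products of Lévy collapses.

Every subset of $\lambda$ in $V[G]$ is given by a pair $(p,R)$ as in (4), and $V$ has only $\lambda^+$ such pairs. Hence $\lambda^+$ is preserved and $2^\lambda=\lambda^+$. Larger cardinals and the GCH above $\lambda$ are preserved because $|\mathbb P|=\lambda^+$. ∎

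It remains to prove the domination property. The use of isomorphisms between cones which fix a given subset of $\lambda$ follows [GM].

**4.8 Lemma.** *In $V[G]$, for every $x\subseteq\lambda$ there is $c\in\prod_n\kappa_n$ which eventually dominates every $d\in\prod_n\kappa_n$ that is ordinal definable from $x$.*

*Proof.* Let $p$ read $\dot x$. It suffices to find an extension of $p$ forcing the conclusion for $\dot x$.

For $n\ge\ell(p)$ let $E_n=\operatorname{dom}a^p_n$, choose $\alpha_n\in\lambda^+\setminus(E_n\cup\operatorname{dom}f^p_n)$, and let $\zeta_n$ be given by 4.2(b) for $v=\hat a^p_n$. Form $p^+\le^0p$ by adding $(\alpha_n,\zeta_n)$ to $a^p_n$ and replacing $T^p_n$ by
$$\{(t,s):t\in{}^{E_n\cup\{\alpha_n\}}\kappa_n\text{ and }(t{\restriction}E_n,s)\in T^p_n\}.$$
Let $\dot c$ name the function with $c(n)=F_n(\alpha_n)$ for $n\ge\ell(p)$, and $c(n)=0$ otherwise.

Suppose $r\le p^+$ forces that $\dot d\in\prod_n\kappa_n$ is defined by a particular formula from $\dot x$ and particular ordinals. We will find $r'\le r$ forcing that $\dot c$ eventually dominates $\dot d$. We may assume that $r$ satisfies the conclusion of lemma 4.6, where $\Phi_{n+1}$ consists of the sentences "$\dot d(n)=\beta$" for $\beta<\kappa_n$.

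Fix $n\ge\ell(r)$. For $u:E_n\to\kappa_n$ let $Z_n(u)$ be the set of $\beta$ such that
$$r^\frown(\sigma^\frown(t,s))\Vdash\dot d(n)=\beta$$
for some $n$-stem $\sigma$ of $r$ and some $(t,s)\in T^r_n$ with $t{\restriction}E_n=u$.

We claim that $|Z_n(u)|<\kappa_n$. Suppose not. There are fewer than $\delta_n$ stems $\sigma$, so $\kappa_n$ different values $\beta$ have witnesses with the same $\sigma$. Since $\mathbb C_n$ is $\kappa_n$-c.c., two of these witnesses have compatible entries $s$. As $T^r_n$ is open, we obtain $(t^0,s)$ and $(t^1,s)$ in $T^r_n$, with $t^0{\restriction}E_n=t^1{\restriction}E_n=u$, such that the conditions
$$r^i=r^\frown(\sigma^\frown(t^i,s))\qquad(i<2)$$
force different values for $\dot d(n)$.

Replacing $t^0$ by $t^1$ inside $f_n$ is an isomorphism from the cone below $r^0$ onto the cone below $r^1$. It carries a generic $G^0$ containing $r^0$ to a generic $G^1$ containing $r^1$, and $V[G^0]=V[G^1]$. The two generics give the same filters $g_m$. They give the same functions $F_m$, except that $F_n$ may differ on $\operatorname{dom}a^r_n\setminus E_n$. By (3) they contain the same conditions $p^\frown\sigma'$, and by (4) they interpret $\dot x$ in the same way. Both contain $r$, so the two interpretations of $\dot d$ are defined in the same model by the same formula from the same parameters. They are therefore equal, and this contradiction proves the claim.

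Thus $H_n(u)=\sup Z_n(u)$ defines a function from ${}^{E_n}\kappa_n$ into $\kappa_n$. Since $a^r_n$ extends $a^p_n\cup\{(\alpha_n,\zeta_n)\}$, the choice of $\zeta_n$ gives
$$j_n(H_n)(\hat a^r_n{\restriction}j_n(E_n))=j_n(H_n)(\hat a^p_n)<\zeta_n=\hat a^r_n(j_n(\alpha_n)).$$
So we obtain a condition $r'\le^0r$ by shrinking each $T^r_n$ to
$$\{(t,s)\in T^r_n:H_n(t{\restriction}E_n)<t(\alpha_n)\}.$$

Suppose $r'\in G$ and $n\ge\ell(r)$. By the choice of $r$ and by (3), $d(n)\in Z_n(F_n{\restriction}E_n)$. Hence
$$d(n)\le H_n(F_n{\restriction}E_n)<F_n(\alpha_n)=c(n).\qquad∎$$

By corollary 4.7 and lemma 4.8, $V[G]$ satisfies 1.1(v). Together with theorem 1.2 and the implications noted in the introduction, this proves theorem 1.1.
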